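\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}_1(\mathbb{C})}
\newcommand{\sinc}{\operatorname{sinc}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Convergence of Berry's superoscillations]{A short proof of the convergence \\ of Berry's superoscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Behrndt, Colombo, Schlosser and Struppa proved that Berry's Gaussian integrals converge to a plane wave in the space $\A$ of entire functions of exponential type. We derive their theorem from one comparison with a real Gaussian. The endpoint case, previously treated as an oscillatory integral, follows from the same comparison by summing a geometric series. The argument needs only H\"older continuity of order greater than $\frac12$ in place of bounded derivatives, and this threshold is sharp. We also give short proofs of the other three theorems of their paper.
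\end{abstract}

\maketitle

\noindent AMS Classification 30D15, 30E20, 42A38.

\noindent Keywords: Superoscillations, Gaussian integrals, entire functions of exponential type.

\section{Introduction}

A superposition of slow plane waves can imitate a fast one on a long interval. Such superoscillations arise from the weak values of quantum mechanics \cite{AAV88}, and their mathematical theory is surveyed in \cite{ACSST17}. One of the earliest constructions is due to M.V.~Berry \cite{B94}, who considered
\begin{equation}\label{Eq_Berry}
\frac{1}{\delta\sqrt{2\pi}}\int_\R e^{ik(u)z}e^{-\frac{(u-ia)^2}{2\delta^2}}du,\quad\delta>0.
\end{equation}
Formally the Gaussian concentrates at $ia$ as $\delta\to0^+$. The integral should therefore approach $e^{ik(ia)z}$, although it involves only the frequencies $k(u)$ with $u\in\R$. J.~Behrndt, F.~Colombo, P.~Schlosser and D.C.~Struppa \cite{BCSS23} made this rigorous in the following framework.

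\begin{definition}
For $M\geq0$ let $X_M$ be the Banach space of entire functions $F$ with
\begin{equation*}
\|F\|_M:=\sup_{z\in\C}|F(z)|e^{-M|z|}<\infty.
\end{equation*}
The union of these spaces is denoted by $\A$. Convergence in $\A$ means convergence with respect to one of the norms $\|\cdot\|_M$.
\end{definition}

\begin{definition}
Let $k_0>0$ and let $\mu_n$ be complex Borel measures on $[-k_0,k_0]$. The functions
\begin{equation}\label{Eq_Fn}
F_n(z)=\int_{-k_0}^{k_0}e^{ikz}d\mu_n(k),\quad z\in\C,
\end{equation}
are \emph{superoscillating} if they converge in $\A$ to a plane wave whose frequency lies in $\R\setminus[-k_0,k_0]$. The same term is used for families indexed by $\delta\to0^+$.
\end{definition}

Our main concern is \cite[Theorem 2.1]{BCSS23}, which establishes the convergence of \eqref{Eq_Berry}, with an additional amplitude $g$, when $k$ and $g$ are holomorphic in a triangle with corners $ia$ and $\pm b$, where $b\geq a$. The proof given there splits the integral into four parts, normalizes two of them by the error function, and controls the dependence on $z$ by a separate inequality for exponentials. If $a=b$, the Gaussian has no decay along the sides of the triangle and a second argument is used. The path is moved once more, the integral is integrated by parts against the complementary error function, and that function is estimated.

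\medskip

The proof below rests on two observations. The first removes the variable $z$. Since $\|z^l/l!\|_M\leq M^{-l}$, the plane wave $E(\kappa):=(z\mapsto e^{i\kappa z})$ has the expansion
\begin{equation}\label{Eq_E}
E(\kappa)=\sum_{l=0}^\infty\kappa^l\,\frac{(iz)^l}{l!}\quad\text{in }X_M,\quad|\kappa|<M.
\end{equation}
Thus $E$ is a holomorphic $X_M$-valued function on this disc. We integrate such functions in the sense of Bochner. Point evaluations are continuous on $X_M$, so these integrals agree with the ones taken for each fixed $z$.

The second observation is that the case $a=b$ follows from the case $b>a$. A dilation by $1-\varepsilon$ widens the triangle and changes a Lipschitz function by $O(\varepsilon)$, whereas the constant in the estimate for the wider triangle is only $O(\varepsilon^{-1/2})$. The errors can therefore be summed over $\varepsilon=2^{-j}$. No oscillatory integral, integration by parts or special function is needed.

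\medskip

The path through $ia$ in Lemma~\ref{lem_Gauss} is the one used in \cite{BCSS23}. Close relatives of this lemma are known in the control theory of the heat equation. A.~Strohmaier and A.~Waters \cite{SW} prove convergence of the heat flow to holomorphic data on compact subsets of a complex square, and S.~Ervedoza and A.~Tendani-Soler \cite{ET} show that the heat semigroup acts on spaces of functions with a holomorphic extension continuous up to the boundary. Dyadic telescoping is a standard device, familiar from Bernstein's inverse theorems in approximation theory. We are not aware of an earlier use of it for the present limit.

\medskip

Section~\ref{sec_Berry} contains the proof and an example showing that the resulting regularity threshold is sharp. The three remaining sections are independent of it and give short proofs of Theorems 3.2, 4.1 and 5.2 of \cite{BCSS23}. No result of that paper is used.

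\section{The Gaussian integrals of M.V. Berry}\label{sec_Berry}

Fix $a>0$. For a function $\varphi$ with values in a complex Banach space $X$ we write
\begin{equation*}
T_\delta\varphi:=\int_\R\varphi(u)G_\delta(u)du,\quad\text{where}\quad G_\delta(u):=\frac{1}{\delta\sqrt{2\pi}}e^{-\frac{(u-ia)^2}{2\delta^2}}.
\end{equation*}
Since $\int_\R G_\delta(u)du=1$, the map $T_\delta$ reproduces constants. For $c\geq a$ let $\Delta_c$ be the open triangle with corners $ia$ and $\pm c$, and put $D_c:=\R\cup\overline{\Delta_c}$. We call $\psi:D_c\to X$ \emph{$c$-admissible} if it is bounded and continuous on $D_c$ and holomorphic in $\Delta_c$.

\begin{lemma}\label{lem_Gauss}
Let $c>a$ and $\theta:=\sqrt{1-a^2/c^2}$. Every $c$-admissible function $\psi$ satisfies
\begin{equation*}
\sup_{\delta>0}\|T_\delta\psi\|\leq\frac{\sqrt2}{\theta}\,\sup_{D_c}\|\psi\|\quad\text{and}\quad\lim_{\delta\to0^+}T_\delta\psi=\psi(ia).
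\end{equation*}
\end{lemma}

\begin{proof}
By Cauchy's theorem for the triangle $\Delta_c$, we may integrate along the upper boundary of $D_c$, parametrized by
\begin{equation*}
\gamma(x):=ia+x-ia\min\{|x|/c,1\},\quad x\in\R.
\end{equation*}
Here $|\gamma'|\leq\sqrt2$ and $\Re\big((\gamma(x)-ia)^2\big)\geq\theta^2x^2$. Consequently
\begin{equation*}
\|T_\delta\psi\|\leq\frac{1}{\delta\sqrt\pi}\int_\R\|\psi(\gamma(x))\|e^{-\frac{\theta^2x^2}{2\delta^2}}dx=\frac{1}{\theta\sqrt\pi}\int_\R\|\psi(\gamma(\delta s/\theta))\|e^{-\frac{s^2}{2}}ds,
\end{equation*}
which gives the bound. For the limit, apply this inequality to $\psi-\psi(ia)$ and use $\gamma(0)=ia$ and dominated convergence.
\end{proof}

In \cite[Theorem 2.1]{BCSS23} it is assumed for $a=b$ that $k'$ and $g'$ are bounded on the triangle. By convexity, $k$ and $g$ are then Lipschitz continuous on its closure. That theorem is therefore the case $\alpha=1$ of the following one.

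\begin{theorem}\label{thm_main}
Let $b\geq a>0$ and let $k,g:D_b\to\C$ be measurable on $\R$, continuous on $\overline{\Delta_b}$ and holomorphic in $\Delta_b$. Suppose that $k(u)$ and $g(u)e^{-B|u|}$ are bounded on $\R$ for some $B\geq0$. If $a=b$, suppose also that $k$ and $g$ are H\"older continuous on $\overline{\Delta_b}$ of some order $\alpha\in(\frac12,1]$. Then
\begin{equation}\label{Eq_Fdelta}
F_\delta(z):=\frac{1}{\delta\sqrt{2\pi}}\int_\R g(u)e^{ik(u)z}e^{-\frac{(u-ia)^2}{2\delta^2}}du,\quad z\in\C,
\end{equation}
belongs to $\A$ for every $\delta>0$, and
\begin{equation*}
\lim_{\delta\to0^+}F_\delta(z)=g(ia)e^{ik(ia)z}\quad\text{in }\A.
\end{equation*}
\end{theorem}

\begin{proof}
Choose $M>K:=\sup_{D_b}|k|$ and define $\varphi:D_b\to X_M$ by $\varphi(u):=g(u)E(k(u))$. By \eqref{Eq_E}, the function $E$ is holomorphic near the disc $|\kappa|\leq K$, hence bounded and Lipschitz continuous on it. So $\varphi$ has all the properties assumed of $g$. In particular $F_\delta=T_\delta\varphi\in X_M$, and we have to show that $T_\delta\varphi\to\varphi(ia)$.

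For real $u$ with $|u|=b+s$, $s>0$, we have $u^2-a^2\geq2bs$. Hence
\begin{equation*}
\int_{|u|>b}e^{B|u|}|G_\delta(u)|du\leq\frac{2e^{Bb}}{\delta\sqrt{2\pi}}\int_0^\infty e^{Bs-bs/\delta^2}ds=O(\delta),\quad\delta\to0^+.
\end{equation*}
We may therefore replace $\varphi$ by the constant $\varphi(b)$ on $(b,\infty)$ and by $\varphi(-b)$ on $(-\infty,-b)$. Now $\varphi$ is $b$-admissible, and for $b>a$ the assertion is Lemma~\ref{lem_Gauss}.

\medskip

Let $b=a$, and let $L$ be a H\"older constant of $\varphi$ on $\overline{\Delta_a}$. It is also a H\"older constant on $\R$. With $r_j:=1-2^{-j}$ put
\begin{equation*}
\psi_1(u):=\varphi(r_1u),\qquad\psi_j(u):=\varphi(r_ju)-\varphi(r_{j-1}u),\quad j\geq2.
\end{equation*}
For $0<r\leq r_j$, the triangle $r\Delta_{a/r_j}$ lies in $\Delta_a$. Hence $\psi_j$ is $(a/r_j)$-admissible, and Lemma~\ref{lem_Gauss} applies to it with $\theta^2=1-r_j^2\geq2^{-j}$.

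Let $j\geq2$ and $u\in D_{a/r_j}$. If $|u|>2a$, then $u$ is real and $\psi_j(u)=0$. Otherwise $r_ju$ and $r_{j-1}u$ are at most $2a\cdot2^{-j}$ apart, and they lie both in $\R$ or both in $\overline{\Delta_a}$. Thus
\begin{equation*}
\sup_{D_{a/r_j}}\|\psi_j\|_M\leq L(2a)^\alpha2^{-\alpha j},\quad\text{and so}\quad\sup_{\delta>0}\|T_\delta\psi_j\|_M\leq\sqrt2\,L(2a)^\alpha2^{-(\alpha-\frac12)j}.
\end{equation*}
By the first bound, the telescoping series $\sum_j\psi_j$ converges uniformly on $D_a$, with sum $\varphi$. Since $G_\delta\in L^1(\R)$, it follows that $T_\delta\varphi=\sum_jT_\delta\psi_j$. By the second bound this series converges uniformly in $\delta$. We may thus pass to the limit term by term, and Lemma~\ref{lem_Gauss} gives
\begin{equation*}
\lim_{\delta\to0^+}T_\delta\varphi=\sum_{j=1}^\infty\psi_j(ia)=\varphi(ia).\qedhere
\end{equation*}
\end{proof}

\begin{corollary}
In Theorem~\ref{thm_main} suppose that $g(ia)=1$, $k(\R)\subseteq[-k_0,k_0]$ and $k(ia)\in\R\setminus[-k_0,k_0]$ for some $k_0>0$. Then the functions \eqref{Eq_Fdelta} are superoscillating.
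\end{corollary}

\begin{proof}
They have the form \eqref{Eq_Fn}, the measure being the image under $k$ of the finite complex measure $g(u)G_\delta(u)du$ on $\R$.
\end{proof}

The next example is not needed elsewhere. It shows that the additional hypothesis for $a=b$ cannot be weakened to $\alpha=\frac12$.

\begin{example}
Let $a=b$ and $k=0$, so that $F_\delta$ is the constant $T_\delta g$. Put $e_\delta(u):=e^{(u-ia)^2/(2\delta^2)}$ on $\overline{\Delta_a}$ and $e_\delta:=0$ on the rest of $\R$. On the triangle $\Re((u-ia)^2)\leq0$, so $|e_\delta|\leq1$ and $|e_\delta'|\leq\sqrt2\,a/\delta^2$. Moreover $T_\delta(\delta e_\delta)=2a/\sqrt{2\pi}$.

Let $\delta_1:=1$ and $g_n:=\sum_{m\leq n}\delta_me_{\delta_m}$. Theorem~\ref{thm_main} applies to each $g_n$, so we can choose $\delta_{n+1}>0$ inductively with
\begin{equation*}
\delta_{n+1}\leq\frac{\delta_n}{2},\qquad\delta_{n+1}\|G_{\delta_n}\|_{L^1(\R)}\leq\frac1n,\qquad|T_{\delta_{n+1}}g_n-g_n(ia)|\leq\frac1n.
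\end{equation*}
The uniform limit $g$ of the $g_n$ is bounded, and it is holomorphic in $\Delta_a$. For $u,v\in\overline{\Delta_a}$ and $h:=|u-v|$, splitting the following sum at $\delta_m=\sqrt h$ gives
\begin{equation*}
|g(u)-g(v)|\leq\sum_{m=1}^\infty\min\{2\delta_m,\sqrt2\,ah/\delta_m\}\leq(4+2\sqrt2\,a)\sqrt h.
\end{equation*}
But $|T_{\delta_n}(g-g_n)|\leq2/n$, and therefore $T_{\delta_n}g\to g(ia)+2a/\sqrt{2\pi}\neq g(ia)$.
\end{example}

\section{Berry's sinc-family}

The functions in this section come from \cite{B16}, and the theorem combines Theorem 3.2 and Corollary 3.3 of \cite{BCSS23}. We use the known principle that a uniform exponential bound upgrades locally uniform convergence to convergence in $\A$; see \cite{CSSY22}. Since $\sinc(w)=\sin(w)/w$ is even, the choice of the square root is irrelevant and the functions are entire.

\begin{theorem}
For $a>1$ the functions
\begin{equation*}
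F_\delta(z):=\frac2\delta e^{-\frac1\delta}\sinc\sqrt{z^2-\frac{2iaz}{\delta}-\frac1{\delta^2}},\quad z\in\C,\ \delta>0,
\end{equation*}
belong to $\A$ and are superoscillating, with $k_0=1$ and limit $e^{iaz}$.
\end{theorem}

\begin{proof}
With $\rho^2:=1+2ia\delta z-\delta^2z^2$ we have $F_\delta(z)=2e^{-1/\delta}\sinh(\rho/\delta)/\rho$. The number $p:=1+a\delta|z|$ is at least $\max\{1,|\rho|\}$, and the Taylor coefficients of $\sinh(w)/w$ are nonnegative. Hence
\begin{equation*}
|F_\delta(z)|\leq2e^{-1/\delta}\,\frac{\sinh(p/\delta)}{p}\leq e^{a|z|}.
\end{equation*}
On a disc $|z|\leq R$ the principal root satisfies $\rho=1+ia\delta z+O(\delta^2)$, so
\begin{equation*}
F_\delta(z)=\frac{e^{(\rho-1)/\delta}-e^{-(\rho+1)/\delta}}{\rho}\longrightarrow e^{iaz}
\end{equation*}
uniformly there. Outside the disc $|F_\delta(z)-e^{iaz}|e^{-(a+1)|z|}\leq2e^{-R}$. As $R$ is arbitrary, $F_\delta\to E(a)$ in $X_{a+1}$.

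The representation \eqref{Eq_Fn} comes from a classical computation. For real $\beta,x$ and $\xi=(\beta,0,x)$, take the mean of $e^{i\xi\cdot\omega}$ over the unit sphere in $\R^3$, first with the polar axis along $\xi$ and then along $(0,0,1)$. With $J_0(y)=\frac1{2\pi}\int_0^{2\pi}e^{iy\cos t}dt$ this yields
\begin{equation*}
\sinc\sqrt{x^2+\beta^2}=\frac12\int_{-1}^1e^{ikx}J_0\big(\beta\sqrt{1-k^2}\big)dk.
\end{equation*}
Both sides are entire in $x$, so we may insert $x=z-ia/\delta$ and $\beta=\sqrt{a^2-1}/\delta$. This writes $F_\delta$ in the form \eqref{Eq_Fn} with a continuous density on $[-1,1]$.
\end{proof}

\section{Superoscillations with prescribed moments}

In this and the next section $\mu_n$ and $F_n$ are as in \eqref{Eq_Fn}, $a$ is real with $|a|>k_0$, and $m_{n,l}:=\int k^ld\mu_n(k)$. The idea of matching the first moments to the powers of $a$ goes back to \cite{ACSSST21}.

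Theorem 4.1 of \cite{BCSS23} concerns measures $\mu_n=\sum_{j=0}^nC_j(n)\mu_{j,n}$ with matched moments, where $|C_j(n)|\leq\kappa_2^n$ and $\mu_{j,n}$ has total variation at most $\kappa_1^n$. The total variation of $\mu_n$ is then at most $(2\kappa_1\kappa_2)^n$, so the following statement contains that theorem.

\begin{theorem}
Suppose that $m_{n,l}=a^l$ for $0\leq l\leq n$, and that $|\mu_n|([-k_0,k_0])\leq q^n$ for all $n$ and some $q\geq1$. Then the functions $F_n$ are superoscillating with limit $e^{iaz}$.
\end{theorem}

\begin{proof}
For $l>n$ we have $|m_{n,l}-a^l|\leq2(q|a|)^l$. Integrating \eqref{Eq_E} with $M=2q|a|$ gives
\begin{equation*}
\|F_n-E(a)\|_M\leq\sum_{l>n}|m_{n,l}-a^l|M^{-l}\leq2^{1-n}.\qedhere
\end{equation*}
\end{proof}

\section{Superoscillations generated by an entire function}

The last result is \cite[Theorem 5.2]{BCSS23}, where it is deduced from continuity estimates for infinite order differential operators. Our argument is a vector-valued form of the supershift property of entire functions, for which see \cite{CSSY22,CSSY23}.

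\begin{theorem}
Let the functions $F_n$ be superoscillating with limit $e^{iaz}$, and let $H$ be entire.
\begin{enumerate}
\item[{\rm(i)}] The functions $\int e^{H(k)-H(a)}e^{ikz}d\mu_n(k)$ are superoscillating with limit $e^{iaz}$.
\item[{\rm(ii)}] If $H([-k_0,k_0])\subseteq[-h_0,h_0]$ and $H(a)\in\R\setminus[-h_0,h_0]$ for some $h_0>0$, then the functions $\int e^{iH(k)z}d\mu_n(k)$ are superoscillating with limit $e^{iH(a)z}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $B$ with $\varepsilon_n:=\|F_n-E(a)\|_B\to0$. Since $F_n^{(l)}(0)=i^lm_{n,l}$, Cauchy's estimate on $|z|=l$, or evaluation at the origin if $l=0$, gives $|m_{n,l}-a^l|\leq\varepsilon_ne^{Bl}$. Fix $R>\max\{e^B,|a|\}$. Every $X_M$-valued holomorphic function $\Phi(\kappa)=\sum_l\kappa^l\Phi_l$ on $|\kappa|<R$ then satisfies
\begin{equation*}
\Big\|\int\Phi\,d\mu_n-\Phi(a)\Big\|_M\leq\varepsilon_n\sum_{l=0}^\infty\|\Phi_l\|_Me^{Bl}\longrightarrow0.
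\end{equation*}
Take $M$ larger than $R$ and $\max_{|\kappa|\leq R}|H(\kappa)|$. By \eqref{Eq_E} we may use $\Phi(\kappa)=e^{H(\kappa)-H(a)}E(\kappa)$ for (i) and $\Phi(\kappa)=E(H(\kappa))$ for (ii). The representing measures are $e^{H-H(a)}\mu_n$ and the image of $\mu_n$ under $H$, respectively.
\end{proof}

\end{document}
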